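\documentclass[preprint,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Single-filter, pulsed, polarisation entangled photon pair sources:\\ optimal scaling of fidelity with yield}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study theoretically pulsed type-II sources without group velocity matching, in which only one photon is filtered. In a single pass through one crystal, unit visibility is possible with no second filter. With $N$ filter channels keeping a fraction $\eta$ of the pairs, the infidelity to a spectrally single-mode Bell state is then of order $\eta^2/N^2$, and this order is optimal. In a Sagnac geometry with one channel, the optimal infidelity scales as $\eta^\gamma$ with $\gamma=\min\{4,\max\{2,r\}\}$, up to logarithms at $r=4$, where $r$ is the ratio of the two group velocity mismatches. For $r>2$ this beats the known quadratic trade-off. The lower bounds hold for every pump spectrum and poling pattern, with the filtered photon required to be in the mode of the filter.
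\end{abstract}

\maketitle

\section{Introduction}

Quantum networks need entangled photons that arrive at known times and occupy single spectral modes, so that they can interfere with photons made elsewhere. Pulsed spontaneous parametric down conversion provides them without filters if the group velocity of the pump lies between those of the two photons~\cite{Grice,Quesada}. This has recently been used to produce polarisation entanglement in a single pass through KTP~\cite{Shukhin}.

However, many useful crystals do not meet this condition, including lithium niobate at 1560\,nm. For that crystal, Bruno \emph{et al.}~\cite{Bruno} brought the scheme of Ref.~\cite{Kaiser}, in which a narrow filter splits the pairs, into the picosecond regime. Their diagonal visibility was 75--78\%, and a second, lossy filter was needed to reach 98\%. They identified this filtering as the main drawback, and suggested changing the tilt of the phase matching function to avoid it.

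Crystals with two phase matching peaks~\cite{Thyagarajan,Herrmann,Kuo} and Sagnac loops~\cite{Kim} also separate the photons deterministically, but leave their frequency correlations in place. The cost of filtering these out has been calculated for Gaussian and sinc spectra~\cite{Blay,MeyerScott}, and studied for multichannel filters~\cite{Chen,Shapiro,Tsujimoto}. With one filter, the Gaussian formulas give an impurity quadratic in the fraction of pairs kept. To our knowledge, neither a better scaling nor a limit valid for arbitrary shapes has been reported.

In this work, we optimise over all pump spectra and poling patterns at a fixed tilt. We first remove the second filter from the source of Ref.~\cite{Bruno}. We then show that a phase matching function which \emph{rises} towards its edges breaks the quadratic law, and we prove matching lower bounds for both designs.

\section{Principle}

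We use the standard model, with one pair, one spatial mode and dispersion to first order. Let $\nu_H,\nu_V$ be the detunings of the photons from degeneracy. Their joint amplitude is
\begin{equation}
\alpha(\nu_H+\nu_V)\,\Phi(\tau_H\nu_H+\tau_V\nu_V),\qquad \tau_{H,V}=k'_p-k'_{H,V},
\end{equation}
where the pump envelope $\alpha$ and the phase matching function $\Phi$ are square integrable. We consider unequal mismatches of the same sign, labelled so that $\tau_H>\tau_V>0$, and set
\begin{equation}
r=\tau_H/\tau_V>1,\qquad \tau=\tau_H-\tau_V .
\end{equation}
The tilt of $59.96^\circ$ in Ref.~\cite{Bruno} corresponds to $r\approx1.73$.

Alice has a flat-top filter centred at a detuning $\Omega$, and Bob has none. We write $\Omega+x$ and $-\Omega+y$ for their detunings. Unless stated otherwise, the filter width is the unit of frequency, so the passband is the strip $\mathcal B=\{|x|\le1/2\}$. The delivered state is
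\begin{equation}
\iint_{\mathcal B}dx\,dy\,\big[f_1(x,y)\ket{HV}+f_2(x,y)\ket{VH}\big]\ket{x}\ket{y}.
\end{equation}

In the \emph{single-pass} geometry~\cite{Bruno}, the filter also splits the pair, and $\Omega$ is large enough that it never takes both photons. Then
\begin{equation}\label{eq:sp}
f_1=\alpha(x+y)\varphi_1(y+rx),\qquad f_2=\alpha(x+y)\varphi_2(y+x/r),
\end{equation}
with $\varphi_1(t)=\Phi(\tau_Vt+\tau\Omega)$ and $\varphi_2(t)=\Phi(\tau_Ht-\tau\Omega)$. The squared norm of all emitted pairs is $Q=\|\alpha\|^2\|\varphi_1\|^2/(r-1)$. Unmarked norms are $L^2$ norms.

In the \emph{Sagnac} geometry~\cite{Kim}, both terms come from the same process:
\begin{equation}\label{eq:sag}
f_1=f_2=f=\alpha(x+y)\varphi(y+rx),\qquad Q=2\|\alpha\|^2\|\varphi\|^2/(r-1).
\end{equation}
Giving Alice the other photon replaces $r$ by $1/r$. Rescaling $x$ and interchanging $\alpha$ and $\varphi$ restores Eq.~(\ref{eq:sag}), so this case is included.

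We define the yield and the infidelity by
\begin{equation}
\eta=\frac{\|f_1\|_{\mathcal B}^2+\|f_2\|_{\mathcal B}^2}{Q},\qquad
\varepsilon=\min_{v(y)}\frac{\|f_1-v\|_{\mathcal B}^2+\|f_2-v\|_{\mathcal B}^2}{\|f_1\|_{\mathcal B}^2+\|f_2\|_{\mathcal B}^2}.
\end{equation}
Thus $1-\varepsilon$ is the fidelity to a Bell state with Alice's photon in the flat mode of her filter and Bob's in the best single mode. Fixing Alice's mode ensures interference with any other source built for the same channel. The diagonal visibility is at least $1-2\varepsilon$, and the spectral purity $P$ of either photon is at least $(1-\varepsilon)^2$. No photon heralded by Alice is lost to filtering.

As a benchmark, take $\alpha=e^{-As^2/2}$ and $\varphi=e^{-Bt^2/2}$ in Eq.~(\ref{eq:sag}), with a centred Gaussian filter of any width in place of the flat-top one. The formulas of Ref.~\cite{MeyerScott} give
\begin{equation}\label{eq:gauss}
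P^{-2}-1=\frac{(A+rB)^2}{AB(r-1)^2}\,\eta^2\ \ge\ \frac{4r}{(r-1)^2}\,\eta^2 .
\end{equation}
The impurity arises because Bob's spectrum changes across Alice's passband, at the rate
\begin{equation}
\partial_xf|_{x=0}=\alpha'\varphi+r\alpha\varphi'=\varphi^{1-r}(\alpha\varphi^r)' .
\end{equation}
This rate vanishes wherever $\alpha\varphi^r$ is constant, so $\varphi$ should grow where the pump falls. The growth must stop somewhere, which leaves an error, and it creates pairs outside the passband, which lowers the yield. The balance between these two costs sets the exponent.

Below, $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $r$, and $X\asymp Y$ means that this holds in both directions.

\section{Proposed realisation}

The function $\Phi$ is the Fourier transform of the effective non linearity, which can be shaped by domain engineering~\cite{Branczyk,Dosseva}. Transforms of bounded profiles of finite length are dense in $L^2$. Both $\eta$ and $\varepsilon$ are continuous in $\Phi$ for this norm, and are independent of its overall scale. Each design below is therefore approached arbitrarily closely by a sufficiently long crystal. Linear spectral phases are removed by walk-off compensation.

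\emph{Two flat lobes.} In the single-pass geometry, let Alice's filter have $N\ge1$ adjacent channels of unit width covering $|x|\le N/2$, as in multiplexed sources~\cite{Chen,Shapiro}. Then $\eta$ is the total yield and $\varepsilon$ is the yield-weighted mean infidelity, with Bob's mode depending on the channel. Choose
\begin{equation}\label{eq:cos}
\alpha(s)=\sqrt{2/S}\,\cos(\pi s/S)\quad\text{for }|s|\le S/2,
\end{equation}
and zero elsewhere. Give $\Phi$ two lobes, as in Refs.~\cite{Thyagarajan,Herrmann,Kuo}, but make them flat and of unequal widths:
\begin{equation}
\Phi(\Delta k)=1\quad\text{if}\quad|\Delta k-\tau\Omega|\le\frac{\tau_VS+\tau N}{2}\quad\text{or}\quad|\Delta k+\tau\Omega|\le\frac{\tau_HS+\tau N}{2},
\end{equation}
and zero otherwise. For $2\Omega>N+rS/(r-1)$ the lobes are disjoint, and the delivered photons lie on opposite sides of degeneracy.

With $s=x+y$, the arguments of $\Phi$ in $f_1$ and $f_2$ are $\tau\Omega+\tau_Vs+\tau x$ and $-\tau\Omega+\tau_Hs-\tau x$. They stay inside their lobes whenever $|s|\le S/2$ and $|x|\le N/2$. Hence $f_1=f_2=\alpha(x+y)$ in every channel, and the polarisation state is exactly a Bell state.

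The lobe widths give $Q=2N+\Gamma S$, where $\Gamma=(r+1)/(r-1)$, and the channels collect $2N$. In the channel centred at $x_0$, take $v(y)=\alpha(x_0+y)$. Since $\|\alpha(x+\cdot)-v\|\le|x-x_0|\,\|\alpha'\|$ and $\|\alpha'\|=\pi/S$,
\begin{equation}\label{eq:flat}
\eta=\frac{2N}{2N+\Gamma S},\qquad
\varepsilon\le\frac{\pi^2}{12S^2}=\frac{\pi^2\Gamma^2}{48}\,\frac{\eta^2}{N^2(1-\eta)^2}.
\end{equation}

In the Sagnac geometry with one channel, use the same pump and $\varphi=1$ on $|t|\le(S+r-1)/2$. This gives $\eta=(r-1)/(S+r-1)$ and again $\varepsilon\le\pi^2/(12S^2)$. So $\varepsilon\lesssim\eta^2$ is attainable at small yield for every $r$.

\emph{Rising edges.} Now take the Sagnac geometry with $r>2$. For large $S$ and an exponent $q>0$ chosen below, define
\begin{equation}
T=S^{\min\{q,1\}},\qquad \vartheta(t)=\frac{1}{1+Tt^{-q}},\qquad h(y)=\vartheta(y)\,\vartheta(S-y).
\end{equation}
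On the interval $[1,S-1]$ set
\begin{equation}\label{eq:horn}
\alpha=h^{r/2},\qquad\varphi=h^{-1/2},
\end{equation}
and set both to zero outside it. Then $\alpha\varphi^r=1$ on this interval.

We need four properties of $\vartheta$. First, $\vartheta\le\min\{1,t^q/T\}$. Second, $\vartheta\asymp1$ for $t\ge S/3$, because $T\le S^q$. Third, $\vartheta\asymp1/T$ for $1\le t\le2r$. Finally, $(\ln\vartheta)'=q(1-\vartheta)/t$, which gives $|(\ln\vartheta)''|\le q(q+1)/t^2$.

Let $d=\min\{y,S-y\}$, and take $v=h^{(r-1)/2}$ for $d\ge r$ and $v=0$ otherwise. For $d\ge r$ and $|x|\le1/2$, both $y+x$ and $y+rx$ are at least $d/2>1$ away from $0$ and $S$. In this region
\begin{equation}
\ln f=\tfrac r2\ln h(y+x)-\tfrac12\ln h(y+rx).
\end{equation}
Its first derivative in $x$ vanishes at $x=0$, and its second is $O(d^{-2})$. Therefore
\begin{equation}
|f-v|^2\lesssim v^2d^{-4}\le T^{1-r}d^{\,q(r-1)-4}.
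\end{equation}
For $d<r$, the amplitude is non-zero only on an area $O(1)$ of the strip. There $h\asymp1/T$ at both arguments, so $f^2\lesssim T^{1-r}$.

The middle third of the interval gives $\|f\|_{\mathcal B}^2\gtrsim S$. Also $\|\alpha\|^2\le S$, so $\eta\gtrsim\|\varphi\|^{-2}$. Collecting these estimates,
\begin{equation}
\varepsilon\lesssim\frac{T^{1-r}}{S}\Big(1+\int_1^St^{\,q(r-1)-4}dt\Big),\qquad
\frac1\eta\lesssim S+T\int_1^St^{-q}dt .
\end{equation}
There are three cases.
\begin{itemize}
\item For $2<r<4$, fix $1<q<3/(r-1)$. Both integrals are bounded, so $\varepsilon\lesssim S^{-r}$ and $\eta\gtrsim1/S$.
\item For $r>4$, fix $3/(r-1)<q<1$. Then $T=S^q$, so $\varepsilon\lesssim S^{-4}$ and $\eta\gtrsim1/S$.
\item For $r=4$, take $q=1$. Then $\varepsilon\lesssim S^{-4}\ln S$ and $\eta\gtrsim1/(S\ln S)$.
\end{itemize}

\emph{Inverted Gaussian.} If only purity matters, and Alice's mode need not be flat, the exponent can exceed four. We continue the Gaussian factorisation condition of Refs.~\cite{Grice,Quesada} to a phase matching function of negative variance, and truncate it:
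\begin{equation}
\alpha(s)=e^{-rs^2/[2(r-1)]},\qquad \varphi(t)=e^{t^2/[2(r-1)]}\ \text{ for }|t|\le M .
\end{equation}
Here $\varphi$ vanishes for $|t|>M$, and the passband is $|x|\le W/r$ with $W<M$.

In Eq.~(\ref{eq:sag}), $f$ is then the product function $e^{(rx^2-y^2)/2}$ restricted to $|y+rx|\le M$. Within the passband, this restriction removes only points with $|y|>M-W$. These carry a fraction at most $\beta=\operatorname{erfc}(M-W)$ of the squared norm, so the fidelity to the product state is at least $1-\beta$. With $J(z)=\int_0^ze^{t^2}dt$, direct integration gives
\begin{equation}\label{eq:inv}
P\ge(1-\beta)^2,\qquad \eta\ge(1-\beta)\,\frac{J(W/\sqrt r)}{J(M/\sqrt{r-1})}.
\end{equation}
Take $M$ large and $W=1/M$. Then $\beta\lesssim e^{-M^2}$. Since $J(z)\ge z$, and $J(z)\asymp e^{z^2}/z$ for large $z$, we also have $\eta\gtrsim e^{-M^2/(r-1)}$. Hence $1-P\lesssim\eta^{r-1}$.

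\section{Result}

Let $\varepsilon_{\min}(\eta)$ be the infimum of $\varepsilon$ over all pump spectra and phase matching functions with yield at least $\eta$. Arbitrary polarisation dependent spectral phases may be applied in each arm. Our main result is that
\begin{align}
\text{single pass, $N$ channels, }\eta\le\tfrac12:&\qquad\varepsilon_{\min}\asymp\eta^2/N^2,\label{eq:main1}\\
\text{Sagnac, one channel, }\eta\to0:&\qquad\varepsilon_{\min}\asymp\eta^{\gamma},\quad\gamma=\min\{4,\max\{2,r\}\}.\label{eq:main2}
\end{align}
The one exception is $r=4$ in Eq.~(\ref{eq:main2}), where we obtain $\eta^4\lesssim\varepsilon_{\min}\lesssim\eta^4\ln^5(1/\eta)$.

The previous section gives the upper bounds. We now prove the lower bounds, starting with one channel and assuming no smoothness of $\alpha$ or $\Phi$. In the Sagnac case, $\varphi_1$ denotes $\varphi$ and only $f_1$ is needed.

\emph{Normalisation.} Since $\eta\le1$, we may assume that $\varepsilon$ is below a small constant depending on $r$. Scale the state so that the optimal $v$ has $\|v\|=1$. Then $\|f_1\|_{\mathcal B}^2+\|f_2\|_{\mathcal B}^2=2/(1-\varepsilon)\le4$, and
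\begin{equation}\label{eq:norm}
\|f_j-v\|_{\mathcal B}\le\delta:=2\sqrt\varepsilon,\qquad \eta\le\frac{4(r-1)}{Z},\qquad Z:=\|\alpha\|^2\|\varphi_1\|^2 .
\end{equation}
Replacing every function by its modulus preserves these relations and the product forms (\ref{eq:sp}) and (\ref{eq:sag}). It also removes any added spectral phases. By moving a constant factor between $\alpha$ and the $\varphi_j$, we can arrange that $\|\alpha\|=\|\varphi_1\|=Z^{1/4}$. A bound $\delta^2\gtrsim Z^{-\gamma}$ now implies $\varepsilon\gtrsim\eta^\gamma$.

\emph{Smoothing.} Let $b=(r-1)/(4r)$. Fix a smooth function $\rho\ge0$, supported in $[-b,b]$, with unit integral and $\rho(0)>0$. With $r_1=r$ and $r_2=1/r$, define
\begin{equation}
K_j(x,y)=|r_j-1|\,\rho(x+y)\,\rho(y+r_jx).
\end{equation}
Both kernels are supported in $\mathcal B$. Convolution with them preserves the product form:
\begin{equation}
g_j:=K_j*f_j=a(x+y)\,p_j(y+r_jx),\qquad a=\rho*\alpha,\quad p_j=\rho*\varphi_j .
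\end{equation}
The functions $a$ and $p_j$ are smooth, non-negative and vanish at infinity. They obey $\|a\|,\|p_1\|\le Z^{1/4}$ and $\|p_1\|_\infty\lesssim Z^{1/4}$.

The two kernels have the same marginal $\kappa(y)=\int K_j\,dx$. Indeed, each marginal is the density of $(r\sigma-\sigma')/(r-1)$, for independent $\sigma,\sigma'$ of density $\rho$. Thus $K_j*v=\tilde v:=\kappa*v$ for both $j$.

On the line $x=0$, write
\begin{equation}
\psi_j=g_j=ap_j,\qquad D_j=\partial_xg_j=a'p_j+r_jap_j',\qquad E=\partial_x^2g_1 .
\end{equation}
These depend only on the values of $f_j$ in $\mathcal B$. Moving the derivatives onto the kernels and applying Young's inequality gives
\begin{equation}\label{eq:small}
\|\psi_j-\tilde v\|+\|\psi_j'-\tilde v'\|+\|D_j\|+\|E\|\lesssim\delta .
\end{equation}
In particular, $\|\psi_j\|+\|\psi_j'\|\lesssim1$.

We must check that smoothing has not destroyed the signal. Consider the parallelograms
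\begin{equation}
\Pi_z=\{|x+y-z|\le b,\ |y+rx-z|\le b\}\subset\mathcal B .
\end{equation}
On $\Pi_z$ we have $|y-z|\le\Gamma b$. Let $\mu(z)=\int_{z-\Gamma b}^{z+\Gamma b}v\,dy$. In the variables $s=x+y$ and $t=y+rx$, the parallelogram is a square and $f_1=\alpha(s)\varphi_1(t)$. The kernel $v\big((rs-t)/(r-1)\big)$ has row and column integrals $\lesssim\mu(z)$ on this square. The Schur test therefore gives
\begin{equation}
\iint_{\Pi_z}f_1v\ \lesssim\ \mu(z)\,\|f_1\|_{\Pi_z}.
\end{equation}
Integrate over $z$. Each point $(x,y)$ is counted with weight $\chi(x)=\max\{0,2b-(r-1)|x|\}$, so the Cauchy--Schwarz inequality gives
\begin{equation}
\int\chi\,dx-O(\delta)\ \le\ \iint\chi f_1v\ \lesssim\ \|\mu\|\,\|f_1\|_{\mathcal B}.
\end{equation}
Hence $\|\mu\|\gtrsim1$. Since $v\ge0$ and $\kappa$ is bounded below near zero, $\mu$ is at most a constant times a fixed finite sum of translates of $\tilde v$. It follows that $\|\tilde v\|\gtrsim1$, and so $\|\psi_1\|\gtrsim1$. Using $\int\psi_1\le\|a\|\|p_1\|\le Z^{1/2}$, we obtain
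\begin{equation}\label{eq:key}
1\lesssim\|\psi_1\|^2\le Z^{1/2}\,\|\psi_1\|_\infty .
\end{equation}

\emph{Single pass.} We have $D_1-r\psi_1'=(1-r)a'p_1$ and $rD_2-\psi_2'=(r-1)a'p_2$. The two processes share one pump, so $a'$ can be eliminated:
\begin{equation}
r\psi_2\psi_1'+\psi_1\psi_2'=\psi_2D_1+r\psi_1D_2 .
\end{equation}
By Eq.~(\ref{eq:small}), the right-hand side has $L^1$ norm $O(\delta)$, and the left-hand side is within $O(\delta)$ of $(r+1)\psi_1\psi_1'$ in $L^1$. Thus
\begin{equation}
\|\psi_1\|_\infty^2\le\int|\psi_1\psi_1'|\lesssim\delta .
\end{equation}
Equation~(\ref{eq:key}) gives $\delta^2\gtrsim Z^{-2}$, that is, $\varepsilon\gtrsim\eta^2$.

With $N$ channels this applies to each one, with its own yield $\eta_i$ and infidelity $\varepsilon_i$. By convexity,
\begin{equation}
\varepsilon=\frac1\eta\sum_i\eta_i\varepsilon_i\gtrsim\frac1\eta\sum_i\eta_i^3\ge\frac{\eta^2}{N^2}.
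\end{equation}
This proves Eq.~(\ref{eq:main1}).

\emph{Sagnac, first bound.} We drop the index 1 and use an interpolation argument of Nash type~\cite{Nash}. Set $n=\max\{3,r+1\}$, $m=n/(r+1)\ge1$ and $G=(ap^r)^m$. Then
\begin{equation}
G'=m\,a^{m-1}p^{rm-1}D,\qquad\|a^{m-1}p^{rm-1}\|\lesssim Z^{(n-2)/4}.
\end{equation}
For $r\le2$ the norm bound is H\"older's inequality, because the two exponents are non-negative and sum to one. For $r>2$ we have $m=1$, and it follows from $\|p^{r-1}\|\le\|p\|_\infty^{r-2}\|p\|$.

Since $G$ vanishes at infinity, $\|G\|_\infty\le\int|G'|\lesssim\delta Z^{(n-2)/4}$. Now write $\psi^2=G^{2/n}a^{2r/(r+1)}p^{2/(r+1)}$. H\"older's inequality gives
\begin{equation}
1\lesssim\|\psi\|^2\le\|G\|_\infty^{2/n}Z^{1/2}\lesssim\big(\delta Z^{(n-1)/2}\big)^{2/n}.
\end{equation}
Hence $\delta^2\gtrsim Z^{-(n-1)}$, that is, $\varepsilon\gtrsim\eta^{\max\{2,r\}}$.

\emph{Sagnac, second bound.} Any function $g=a(x+y)p(y+rx)$ satisfies
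\begin{equation}
g\,(\partial_x-\partial_y)(\partial_x-r\partial_y)g=(\partial_xg-\partial_yg)(\partial_xg-r\partial_yg),
\end{equation}
since both sides equal $-(r-1)^2aa'pp'$. Set $x=0$ and integrate by parts in $y$. With Eq.~(\ref{eq:small}), this gives
\begin{equation}
2r\|\psi'\|^2=\int\psi E+2(r+1)\int\psi'D-\|D\|^2\lesssim\delta .
\end{equation}
Thus $\|\psi\|_\infty^2\le\|\psi\|\|\psi'\|\lesssim\delta^{1/2}$, and Eq.~(\ref{eq:key}) gives $\delta^2\gtrsim Z^{-4}$. So $\varepsilon\gtrsim\eta^4$. Together with the first bound, this proves Eq.~(\ref{eq:main2}).

\emph{Examples.} Table~\ref{tab} evaluates Eq.~(\ref{eq:flat}) at the tilt of Ref.~\cite{Bruno}. For 25\,GHz channels, the pump spectrum has a full width of about 230\,GHz, so the source stays in the picosecond regime.

\begin{table}[h]
\begin{center}
\begin{tabular}{c|c|c|c|c}
channels $N$ & 1 & 4 & 16 & 64\\\hline
yield $\eta$ & 5.5\% & 19\% & 48\% & 79\%
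\end{tabular}
\end{center}
\caption{Calculated yield of the ideal single-pass design for $r=1.73$ and $S=9.1$. Every channel has unit visibility, $\varepsilon<1\%$ and $P>98\%$, with no filter on Bob's arm.\label{tab}}
\end{table}

The regime $r>2$ corresponds to tilts beyond $63.4^\circ$. It occurs next to a wavelength at which one photon travels with the pump, such as the one used in KDP~\cite{Mosley}, on the side where the two mismatches have the same sign. For $r=10$, Eq.~(\ref{eq:inv}) with $W=2$ and $M=4.8$ gives $P>0.9998$ at $\eta>0.14$. The Gaussian law (\ref{eq:gauss}) requires $\eta<0.029$ for this purity.

\section{Conclusion}

These results are theoretical. They neglect multiple pairs, higher-order dispersion and fabrication errors, and we have not optimised the constants, the crystal length or the pump power. The lower bounds assume the flat mode on Alice's side. If purity alone is required, the rising-edge designs still apply and Eq.~(\ref{eq:inv}) does better for $r>5$, but we have not found the optimal exponent.

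Within this model, the second filter of Ref.~\cite{Bruno} can be removed without changing the tilt. Two flat lobes give unit visibility, and a multichannel filter brings the yield arbitrarily close to one at fixed fidelity. At that tilt, which has $r<2$, no shaping can improve the quadratic dependence of $\varepsilon$ on the yield. For $r>2$, a Sagnac source with rising phase matching edges does improve it, and reaches the best possible exponent.

\end{document}
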